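\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,indentfirst}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\pf}{{\sc Proof.} }

\title{\bf On the complements to real\\ caustic germs of the series $E_\mu$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the stable Lagrangian map germs generated by the singularities $x^3\pm y^n+\dots$, which form the series $E_6,E_8,J_{10},E_{12},E_{14},\dots$. For $n\ge 200g$ we prove that the regular values with $2g$ preimages fill exactly $g+1$ connected components of the complement to the caustic. Every such component is aspherical and is homotopy equivalent to an explicit union of tori. Over it, the map splits into $g$ diffeomorphisms and one connected covering of degree $g$.

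\medskip
{\bf Key words:} Lagrangian map, caustic, Morse function, stabilization, right-angled Artin group.

\medskip
{\bf Mathematics Subject Classification:} 14P25, 20F36, 53D12, 57R45
\end{abstract}

\section{Introduction}

Let $F(x,y,\lambda)$ be a versal deformation of a real function germ $F_0(x,y)$. The projection $f$ of the manifold $F_x=F_y=0$ to the parameter space is a stable Lagrangian map germ (see \cite{AGV}). The preimages of $\lambda$ are the real critical points of $F(\cdot,\cdot,\lambda)$, and $\lambda$ lies on the caustic when one of them is degenerate. We denote by $(A_1^{j})_f$ the set of regular values with exactly $j$ preimages in a small ball around the origin.

V.\,D.~Sedykh found the homotopy types of the components of the complement to the caustic for the singularities $A_\mu$, $D_\mu$ \cite{S15} and $E_6$ \cite{S}. For $E_6$ there are seven components. Only one is not contractible. It lies in $(A_1^4)_f$ and has the homotopy type of $S^1$, and over it $f$ consists of a connected double covering and two diffeomorphisms.

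V.\,A.~Vassiliev \cite{V} counted the components for $E_7$ and $E_8$. He showed that for simple singularities the components are distinguished by the numbers of minima, saddles and maxima, and he detected their loops by the winding of saddles. He also found two-dimensional homology classes for some parabolic singularities, and enumerated the isotopy classes of Morse perturbations of all of them (see \cite{VJ} and the references there). These results concern singularities of modality at most one.

We consider the questions answered in \cite{S} for the infinite series that begins with $E_6$:
\begin{equation}\label{germ}
F_0=x^3\pm y^n+\dots,\qquad n\ge4,
\end{equation}
where the dots are arbitrary terms $x^iy^j$ with $i/3+j/n>1$. The Milnor number is $\mu=2n-2$, and the modality grows with $n$. For $n$ not divisible by $3$ these are all the germs of the types $E_{6k}$ and $E_{6k+2}$.

Let $Z(p,q)$ be the set of integer points of the rectangle $[0,p]\times[0,q]$ other than $(0,0)$ and $(p,q)$. For $e=(i,j)$ put $|e|=i+j$. Call $e$ and $e'$ {\it compatible} if they are comparable coordinatewise and $|e|$, $|e'|$ differ by at least $2$. Let $T(p,q)\subset(S^1)^{Z(p,q)}$ be the union of the coordinate tori that correspond to sets of pairwise compatible points. This is the Salvetti complex of the right-angled Artin group
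$$
\langle\,\sigma_e,\ e\in Z(p,q)\mid \sigma_e\sigma_{e'}=\sigma_{e'}\sigma_e\ \mbox{ for compatible }e,e'\,\rangle .
$$
Hence it is a $K(\pi,1)$ space for this group (see \cite{Ch}).

\begin{theorem}\label{main}
Let $f$ be the Lagrangian map germ defined by a versal deformation of a germ $(\ref{germ})$. Let $g\ge1$ and $n\ge200g$. Then:

{\rm1)} the manifold $(A_1^{2g})_f$ has exactly $g+1$ connected components $X_{p,q}$, $p+q=g$; the functions in $X_{p,q}$ have $p$ minima, $q$ maxima and $g$ saddles;

{\rm2)} $X_{p,q}$ is homotopy equivalent to $T(p,q)$;

{\rm3)} $f^{-1}(X_{p,q})$ has $g+1$ connected components. The extrema form $g$ of them, and these are mapped diffeomorphically. The saddles form one component, which covers $X_{p,q}$ with degree $g$ and monodromy group $S_g$.
\end{theorem}

For example, $T(1,0)$ is a point, $T(2,0)=S^1$, $T(1,1)=S^1\vee S^1$, and $T(4,0)=(S^1\times S^1)\vee S^1$. For $(p,q)=(2,0)$ the theorem gives the same picture as Sedykh's noncontractible component. In general $X_{p,q}$ has nonzero homology in all degrees up to $[g/2]$.

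The proof has two parts. In Sections 2 and 3 we solve the problem for smooth functions that are cubic in $x$. In Sections 4--7 we show that the adjacency lowering $n$ by $2$ induces a homotopy equivalence. The obstruction to this is a rational function of one variable, and a count of its zeros and poles shows that it does not exist. The idea of stabilizing and comparing with a space of smooth functions comes from Arnold \cite{A} and Vassiliev \cite{Vb}; see also \cite{KSW} for polynomials in one variable.

\begin{remark}\rm
For $F_0=x^3\pm y^n$ the proof needs only $n\ge118g+15$. Since $(A_1^{2g})_f$ is empty for $g\ge n$, a linear range is the best possible up to the constant. We do not know the best constant. The condition cannot be replaced by $g<n$: by \cite{S}, the first statement fails for $E_6$ and $g=2$. In particular, the simple singularities lie outside our range. The types $E_{6k+1}$ are not treated here.
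\end{remark}

\section{Morse functions that are cubic in $x$}

To a pair $(a,c)$ of smooth functions on $[-1,1]$ we assign
$$
F=\frac{x^3}3-a(y)x+\int_0^yc,\qquad R=c^2-aa'^2 .
$$
Thus $F_x=x^2-a$ and $F_y=c-xa'$. Let $\M$ be the space of pairs such that $F$ has exactly $2g$ critical points in the strip $|y|\le1$, all nondegenerate, and
\begin{equation}\label{end}
\operatorname{sgn}(y^{n-1})\,c>|a'|\sqrt{|a|}
\end{equation}
at $y=\pm1$. This space depends only on $g$ and the parity of $n$.

The $y$-coordinates of the critical points are called {\it nodes}. A node is {\it ordinary} if $a>0$, $a'\ne0$; {\it double} if $a>0$, $a'=c=0$; and a {\it zero node} if $a=c=0$. A double node carries the two critical points $x=\pm\sqrt a$. The other nodes carry one.

\begin{lemma}\label{bands}
Let $(a,c)\in\M$. Then $x>0$ at the minima and $x<0$ at the maxima. The critical points split into $g$ pairs, each consisting of a saddle and an extremum. The segment between the nodes of a pair, called a band, is of one of two kinds:

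{\rm1)} a point band, which is a double node where $c'\ne0$;

{\rm2)} a long band, inside which $a>0$, $a'\ne0$, $|c|<|a'|\sqrt a$; its saddle is at the end where $a$ is smaller.

Two bands can meet only at a common end of long bands. This end is a double node carrying two saddles, or a minimum and a maximum. In the gaps, that is, the components of the complement to the bands, we have $|c|>|a'|\sqrt a$ wherever $a\ge0$.
\end{lemma}

\pf For $a>0$ put $p_\pm=c\mp a'\sqrt a=F_y(\pm\sqrt a,y)$. The Hessian determinant at $x=\pm\sqrt a$ is $2xp_\pm'$, and $F_{xx}=2x$. So the minima are the zeros of $p_+$ with $p_+'>0$, the maxima are the zeros of $p_-$ with $p_-'<0$, and the other zeros are saddles. At a zero node the determinant is $-a'^2$ and $R'=-a'^3$.

Hence $R$, which equals $p_+p_-$ for $a>0$, has simple zeros at ordinary and zero nodes, and double zeros at double nodes. The point bands are the double nodes with $p_+'p_-'>0$. The long bands are the closures of the components of $\{R<0\}$. If $a'>0$ on such a component, then $p_+<0<p_-$ on it. So it begins with a saddle and ends with an extremum. The case $a'<0$ is symmetric. At a common end $a'$ changes sign. $\Box$

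\medskip
The {\it code} of a pair is the ordered list of its nodes, with the Morse index and the sign ($+$, $0$ or $-$) of $x$ recorded for each critical point. Codes change on three hypersurfaces:

$W_0$: there is a zero node or a point band;

$W_1$: a minimum and a maximum have the same node;

$W_2$: two saddles have the same node.

\noindent Their union has normal crossings, since the critical points can be moved independently by changing $a,a',c$ at the nodes.

\begin{lemma}\label{code}
Every code allowed by Lemma {\rm\ref{bands}} occurs. The set of pairs in $\M$ with a given code is weakly contractible.
\end{lemma}

\pf Take a compact family of pairs with this code. By diffeomorphisms of $[-1,1]$ we make the nodes constant. Choose a short collar at each end of each gap. On it, either $a<0$ (at a zero node) or $c$ has a sign determined by the code or by (\ref{end}).

Multiply $c$ by a function $\ge1$ that equals $1$ near the bands and is large elsewhere. Then subtract from $a$ a function $\ge0$ that is supported in the gaps, is a large constant outside the collars, and varies only where $|c|$ has been made large or $a<0$. Both deformations preserve the code. We arrive in the set $Y$ of pairs that satisfy the collar conditions and have $a<0$ in the rest of the gaps.

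In $Y$, the conditions on $a$ are linear equations and inequalities on $a,a',a''$. They define a nonempty convex set. For fixed $a$, the conditions on $c$ are linear too. They have solutions depending locally continuously on $a$. Namely, near a node $z$ take $c=xa'+s(y-z)$ if it is ordinary (here $x$ is the coordinate of its critical point), $c=s(y-z)$ if it is a point band, and $c=0$ otherwise, with a suitable constant $s$. Take $c=0$ inside the bands and $|c|$ large on the collars, and glue by a partition of unity. So $Y$ is nonempty and weakly contractible. $\Box$

\section{The topology of the space $\M$}

Let a manifold be divided into strata by a closed hypersurface with normal crossings, whose branches are labelled and cooriented along each stratum. Tubular neighbourhoods present the manifold, up to homotopy, as a union of products $S\times[0,1]^j$ attached along $S\times\partial[0,1]^j$, where $S$ runs over the strata and $j=\operatorname{codim}S$. This gives two standard facts.

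(G1) If all strata are weakly contractible, then the manifold is weakly equivalent to the dual complex, which has one $j$-cube for each stratum of codimension $j$.

(G2) If the inclusion of an open subset is a weak equivalence on each stratum, then it is a weak equivalence.

Both apply to $\M$, where tubular neighbourhoods are obtained by changing $a$ and $c$ near the nodes.

\begin{prop}\label{model}
The part of $\M$ formed by functions with $p$ minima and $q$ maxima is weakly equivalent to $T(p,q)$. Over it, the covering formed by the critical points is as described in statement {\rm3)} of Theorem {\rm\ref{main}}.
\end{prop}

\pf We apply (G1) three times.

First fix the sequence of minima and maxima and the branches of $W_1\cup W_2$ on which the pair lies. By Lemma \ref{code}, this set is equivalent to the dual complex of $W_0$, which is a product over the bands. A band with no shared end gives a path of three edges: the saddle crosses $x=0$, passes the extremum, and crosses $x=0$ again. A band sharing only its extremum end gives one edge. A band sharing its saddle end gives a point. So the set is weakly contractible.

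Next fix only the branches of $W_2$. Label a node with two saddles by the point $e\in Z(p,q)$ that counts the minima and maxima to its left. Each band has one saddle, so the possible sets of labels are exactly the sets of pairwise compatible points. These nodes cut the sequence of extrema into blocks, and the dual complex of $W_1$ is a product over the blocks. The vertices of a factor are the words with given numbers of letters ``min'' and ``max''. Its cubes are the sets of disjoint transpositions of adjacent different letters. At any word, the transpositions moving a ``min'' to the left are disjoint, so they span one cube. Therefore the factor collapses, in order of decreasing number of inversions, to the sorted word.

Thus the strata of $W_2$ are weakly contractible, and there is one for each set $S$ of compatible points. On both sides of the branch $e$ of the stratum $S$ lies the stratum $S\setminus\{e\}$. So the dual complex is $T(p,q)$.

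Different minima have different nodes, and so do different maxima. Hence the extrema are never permuted. The saddles are ordered by their nodes outside $W_2$, and the loop $\sigma_e$ transposes the saddles with numbers $|e|$ and $|e|+1$. These transpositions generate $S_g$. $\Box$

\section{Admissible variations}

In Sections 4--7 we fix $a_0=\pm y^k$ and a polynomial $c_0=\gamma y^{n-1}+\mbox{higher terms}$, where
$$
\gamma>0,\qquad 2n/3<k\le n,\qquad n\ge118g+17,
$$
and we put $m=n-3$. Our aim is to move Morse functions along the segment
$$
\theta_t=(a_0,\,c_0+ty^m).
$$
After rescaling $x,y,F$, we can assume that $|a_0a_0'^2|<|c_0|^2$ for complex $y$ with $0<|y|\le1$. Fix $d\ge\max(2n,\deg c_0)$. Let $\mathcal P$ be the space of polynomial pairs with $\deg(a-a_0)\le k-2$ and $\deg c\le d$. Let $\mathcal U\subset\mathcal P$ be a compact neighbourhood of $\theta_0$ in which (\ref{end}) holds at $\pm1$ and $R$ has $2m+4$ zeros in the unit disk.

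Let $L(a)$ be the largest modulus of a complex critical value of $a$. It vanishes only for $a=a_0$. By quasihomogeneity, $a\to a_0$ as $L(a)\to0$. Given $L_0>0$, put $L_*=\max(L(a),L_0)$. A complex critical point $w$ of $a$ is {\it active} if $|a(w)|=L_*$.

A {\it marking} of a pair in $\M\cap\mathcal U$ is the following choice. For each end $z$ of a long band that adjoins a gap, we take an {\it auxiliary point} $z^*$ in that gap. The nodes and auxiliary points are the {\it marked points}. They must be distinct, and $z^*$ must be the marked point next to $z$. If $z$ is ordinary, we require $a(z^*)>0$. If $z$ is a zero node, we require $a<0$ on $[z^*,z)$ and call $[z^*,z]$ a {\it valley}.

The pair is $(M,\delta)$-{\it marked} if the nonzero values of $|a|$ at the marked points lie in $[\delta,M]$, and the value of $a$ at each end of a long band differs by at least $\delta$ from its values at the neighbouring marked points.

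Let $P$ be the monic polynomial with simple zeros at the nodes. Let $Q$ be the monic polynomial with double zeros at the nodes where $a>0$ and simple zeros at the other marked points. On the strip put
$$
\Phi=\frac{F_x^2+F_y^2}{|P(y)|^3}.
$$
Here, and in all scalar products of gradients below, {\it the $y$-component is omitted over the valleys}. The function $\Phi$ tends to infinity at the nodes and has a positive minimum $\varphi$.

A {\it variation} is a pair $(A,C)$ with $Q\mid A$ and $P\mid C$. It corresponds to the increment $\Delta=-xA+\int C$ of $F$. For polynomial $A,C$ let
$$
G(A,C)=\mbox{the polynomial part of }\ C-(Ac/a')'.
$$
Let $\mathcal B_\kappa$ be the set of monic polynomials of degree $m$ whose other coefficients are less than $\kappa$ in modulus.

\begin{prop}\label{key}
For every $\kappa>0$ and every sufficiently small $L_0>0$ there is $M\in(0,L_0)$ with the following property. For each $\delta>0$ there is $K$ such that every $(M,\delta)$-marked pair with $L(a)\le3L_0$ has a polynomial variation satisfying:

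{\rm(V1)} $\deg(A/Q)\le k-2$, and the coefficients of $A,C$ are less than $K$ in modulus;

{\rm(V2)} $G(A,C)\in\mathcal B_\kappa$;

{\rm(V3)} $|A(w)|<L_*$ at the active points;

{\rm(V4)} if $\varphi\le1/K$, then $\langle\nabla F,\nabla\Delta\rangle>-K|\nabla F|^2$ wherever $\Phi=\varphi$.
\end{prop}

Such variations are called {\it admissible}. The proposition is proved in Section 6, and the next two lemmas provide its constants. For a rational function $u$, let $\nu_S(u)$ be the number of zeros minus the number of poles of $u$ in $S\subset\mathbb C$, with multiplicities. The symbol $\oint$ denotes the integral over a large circle divided by $2\pi i$.

\begin{lemma}\label{disk}
For every $\kappa$ and $d_0$ there is $\rho>0$ with the following property. Let $\omega\ne0$ be a real rational function of degree at most $d_0$ that vanishes at infinity and has all its poles in $[-1,1]$. Suppose that outside $[-\rho,\rho]$ the poles of $y^m\omega$ are simple with positive residues, and that $\oint G\omega\le0$ for all $G\in\mathcal B_\kappa$. Then in some disk $D=\{|y|\le\rho'\}$ with $\rho\le\rho'<1$ we have
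$$
\nu_D(\omega)\le-m-1,\qquad \nu_D(\omega')\le-m-2 .
$$
\end{lemma}

\pf Take counterexamples with $\rho\to0$. Multiplying them by positive numbers and passing to a subsequence, we get a limit $\omega_\infty\ne0$. It satisfies the same integral inequality, and the poles of $y^m\omega_\infty$ other than $0$ are simple with positive residues.

Suppose that $y^m\omega_\infty$ is regular at $0$. Taking $G=y^m$, we see that there are no other poles and $\oint y^m\omega_\infty=0$. Varying the lower coefficients of $G$, we get $\omega_\infty=0$, which is false. So $\omega_\infty$ has a pole of order at least $m+1$ at $0$. The argument principle on a small circle now gives the required inequalities for all late terms of the sequence. $\Box$

\begin{lemma}\label{small}
For every $L_0$ there is $M\in(0,L_0)$ with the following property. Let $(a,c)\in\mathcal U$, and let $\Omega$ be a nonempty union of components of $\{|a|<L_*\}\subset\mathbb C$. Consider at most $g$ disjoint real intervals $I\subset\Omega$ on which $|a|\le M$, and put $N_I=\min(2\nu_I(c),\nu_I(R))$. Then $3\nu_\Omega(a)\ge2+\sum N_I$.
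\end{lemma}

\pf This is clear if there are no intervals. Take counterexamples with $M\to0$. On a subsequence the pairs converge, the numbers $N_I$ are constant, and the intervals shrink to zeros of the limit polynomial $a$. Consider such a zero, of order $l$. Both $c^2$ and $R$ vanish there to order at least $\sum N_I$, summed over the intervals tending to it. Their difference $aa'^2$ has order $3l-2$. The $l$ nearby zeros of $a$ eventually lie in $\Omega$. Summing these inequalities gives a contradiction. $\Box$

\section{Local properties of the obstruction}

Fix $\kappa$, a small $L_0$, a number $M<L_0$ and $\delta$. Suppose that no $K$ works in Proposition \ref{key}. Let $(a_j,c_j)$ be a marked pair with no admissible variation for $K=j$. Passing to a subsequence, we assume that the code is constant and that the pairs and their marked points converge.

We use $a,c,R,P,Q$ and the words node, band, gap, valley for the limits as well. The inequalities of Lemma \ref{bands} become non-strict in the limit. Some marked points may merge. However, {\it the ends of long bands stay apart from all other marked points}, because of the condition involving $\delta$.

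The variations satisfying (V1)--(V3) form a convex set. It contains $(0,Py^{m-\deg P})$, since the nodes are close to $0$. Hence $\varphi\le1/j$ for the $j$th pair. By the minimax theorem, some convex combination of the functionals $\langle\nabla F,\nabla\Delta\rangle/|\nabla F|^2$, taken at minimum points of $\Phi$, is at most $-j$ on this set. By Carath\'eodory's theorem it involves at most $N=N(n,g)$ points $(x_i,y_i)$, which we call {\it atoms}.

As a functional of $(A/Q,C/P)$, this combination depends only on $1$-jets at the points $y_i$. Divide it by its norm on pairs of polynomials of degree less than $2N$. This norm tends to infinity, so we obtain
$$
\Lambda_j(\Delta)=\sum_i\mu_i\langle\nabla F,\nabla\Delta\rangle(x_i,y_i),\qquad
\mu_i>0,\qquad \sum_i\mu_i|\nabla F(x_i,y_i)|^2\to0 .
$$
Pass to a subsequence on which the atoms and the restricted functionals converge. By Hermite interpolation, $\Lambda_j$ then converges on all variations for which $A/Q$ and $C/P$ converge in $C^\infty$. The limit $\Lambda$ is a nonzero distribution supported at the limits of the $y_i$.

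Since $\varphi\to0$, the atoms outside valleys tend to critical points of the limit function, and those over valleys tend to zeros of $a$. In particular, for large $j$ they are interior critical points of $\Phi$. Outside valleys, $\Phi_x=0$ gives
\begin{equation}\label{atom}
2xF_x=a'F_y .
\end{equation}
Let $v=(v_1,v_2)$ be a vector field with $v_1$ and $v_2/P$ bounded in $C^1$. At an atom,
$$
2\langle\nabla F,\nabla(v\cdot\nabla F)\rangle=v\cdot\nabla|\nabla F|^2+O(|\nabla F|^2)
=\Bigl(\frac{3v_2P'}{P}+O(1)\Bigr)|\nabla F|^2 .
$$
Over valleys this holds when $v=(0,v_2(y))$. For such fields we get
\begin{equation}\label{triv}
\Lambda_j(v\cdot\nabla F)\to0 .
\end{equation}

\begin{lemma}\label{omega}
There is a real rational function $\omega$ of degree at most $N+2g$, vanishing at infinity, such that $\oint G\omega\le0$ for all $G\in\mathcal B_\kappa$. Its poles lie at nodes or in the support of $\Lambda$. At every non-active point $y\in\mathbb C$, the part of $\Lambda$ supported at $y$ is
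\begin{equation}\label{res}
(A,C)\mapsto\operatorname{Res}_y\,(C\omega+Ac\,\omega'/a').
\end{equation}
\end{lemma}

\pf Let $E$ be the space of polynomial variations of the limit pair for which $A$ vanishes at the active points. We claim that $\Lambda\le0$ on $E\cap G^{-1}(\mathcal B_\kappa)$. Subtracting $(\xi a',(\xi c)')$ with $Q\mid\xi$ changes neither $G$ nor, by (\ref{triv}), $\Lambda$. So we can assume that $\deg(A/Q)\le k-2$. Such a variation is a limit of variations satisfying (V1)--(V3) with $K=j$: keep $A/Q$ and adjust the upper coefficients of $C/P$. This proves the claim.

It follows that $\Lambda$ vanishes on $E\cap\ker G$. So $\Lambda=\lambda\circ G$ on $E$, where $\lambda$ is a functional on $G(E)$. The cone over $\mathcal B_\kappa$ is open in the space of polynomials of degree at most $m$ and meets $G(E)$. By the Hahn--Banach theorem, $\lambda$ extends to $\R[y]$ so that $\lambda\le0$ on $\mathcal B_\kappa$.

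Put $\omega=\sum_{i\ge0}\lambda(y^i)y^{-i-1}$. Up to a polynomial, $P\omega$ is the Cauchy transform of the distribution $C_1\mapsto\Lambda(0,PC_1)$. Hence $\omega$ is rational and has the stated poles. On $E$ we have
$$
\Lambda(A,C)=\oint\bigl(C-(Ac/a')'\bigr)\omega=\oint(C\omega+Ac\,\omega'/a').
$$
Jets of polynomials at finitely many points are independent, so (\ref{res}) follows. $\Box$

\medskip
Let $\pi_y\ge0$ be the order of the pole of $\omega$ at $y$. Note that $\Lambda_j(0,C)=\sum\mu_iF_y\,C(y_i)$, summed over the atoms outside valleys. We shall repeatedly use the following observation. If a sequence of measures with at most $s$ changes of sign converges to a distribution, then the product of this distribution with some nonzero polynomial of degree at most $s$ is a nonnegative measure.

\begin{lemma}\label{jac}
Let $y\in\mathbb C$ be neither active nor a zero node. Then $\nu_y(R\omega'/a')\ge-\nu_y(Q)$, except at the zeros of $a$ inside valleys, where $\nu_y(R\omega'/a')\ge-1$.
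\end{lemma}

\pf For a germ $\eta$ divisible by $Q$, consider
$$
\Delta=\eta\,(a'F_x+xF_y)=\eta\,(xc-aa').
$$
The value of (\ref{res}) on it is $-\operatorname{Res}_y(\eta R\omega'/a')$. This is zero if $y$ is not in the support of $\Lambda$. By (\ref{triv}) it is also zero if $y$ is outside valleys. Over a valley $F_x>0$, so the part of $\Lambda$ at $y$ is a multiple of $A(y)$. The residue then vanishes whenever $\eta(y)=0$. $\Box$

\begin{lemma}\label{gap}
{\rm1)} Let $J$ be an interval in a gap, and let $J'$ be its part outside valleys. Then $\nu_J(\omega)\ge-1-\frac12\nu_{J'}(a)$.

{\rm2)} At every point of a gap, $2\pi_y\le\nu_y(R)$. If $a(y)>0$, then a pole at $y$ is simple, and its residue has the sign of $c_j(y)$ for large $j$.

{\rm3)} $\omega\ne0$.
\end{lemma}

\pf Consider the $j$th pair and a point $y$ in a gap, outside valleys. On the line over $y$ we have $|\nabla F|\ge\varrho(y)=(\varphi|P(y)|^3)^{1/2}$. By Lemma \ref{bands}, $F_y=0$ implies $F_x>0$ there, and so $F_x\ge\varrho$. In particular, $a_j+\varrho\le0$ at the zeros of $c_j$.

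At an atom with $F_y\ne0$ we have $F_x<\varrho$, and $F_x$ decreases as $x$ moves to $0$. Hence $F_y$ has the sign of $c_j$, and $a_j+\varrho>0$. So each change of sign of $F_y$ along the atoms gives two zeros of $a_j+\varrho$, counted with multiplicity. On a compact subinterval of $J'$ there are therefore at most $\frac12\nu_{J'}(a)$ changes of sign for large $j$.

Thus, for some polynomial $Z$ of at most this degree, the poles of $Z\omega$ in $J'$ are simple with positive residues. Between two such poles lies a zero, so $\nu_{J'}(Z\omega)\ge-1$. There are no poles in $J\setminus J'$. This proves 1).

For a small interval around $y$ the same argument gives $\pi_y\le1+l/2$, where $l=\nu_y(a)$. Suppose that $y$ is a pole. If $a(y)>0$, the pole is simple and has the stated sign. Also $R(y)=0$ and $R\ge0$ nearby, so $\nu_y(R)\ge2$. If $l\ge1$, Lemma \ref{jac} gives $\pi_y\le\nu_y(R)-l$. Adding the two bounds, we get $2\pi_y\le\nu_y(R)+1-l/2$. As $\pi_y$ and $\nu_y(R)$ are integers, 2) follows.

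If $\omega=0$, then $\Lambda$ is supported at active points. At such a point of the support $a=L_*>M$, so it lies in a gap. At the nearby atoms $F_y$ has constant sign, whence $\sum\mu_i|F_y|\to0$. By (\ref{atom}), also $\sum\mu_i|F_x|\to0$. Then $\Lambda=0$, a contradiction. $\Box$

\begin{lemma}\label{band}
{\rm1)} Inside a long band, the poles of $\omega$ are simple and lie at multiple zeros of $R$. The poles of $c\,\omega$ there have negative residues.

{\rm2)} At a node with $a>0$ we have $\pi_y\le3\nu_y(P)$.

{\rm3)} At a zero node with $\nu_y(a)=l$ we have $\pi_y\le l/2+2$.
\end{lemma}

\pf Near a point band all atoms lie in gaps, and $F_y$ changes sign only at the nodes. So $\pi_y\le2\nu_y(P)+1$ there.

Now let $y$ belong to a long band and $a(y)>0$. The nearby atoms are close to one of the sheets $x=\pm\sqrt a$. By (\ref{atom}), at such an atom
$$
p_\pm=F_y\Bigl(1+\frac{a'^2}{2x(x\pm\sqrt a)}\Bigr),
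$$
so $F_y$ has the sign of $p_\pm$. Let $\chi(x)$ equal $1$ near one sheet and $0$ near the other. Let $B$ be a function of $y$ that is divisible by $Q$ and is supported near our point. Then $\chi B$ differs from the variation $\frac12B(1\pm x/\sqrt a)$ by a multiple of $F_x$. By (\ref{triv}), $\Lambda_j(\chi B)$ converges. Hence the contributions of the two sheets to $\Lambda_j(0,C)$ converge separately.

On each sheet $F_y$ has constant sign inside the band, and changes sign at most once at an end. So $\pi_y\le1$ inside and $\pi_y\le3$ at an end. An interior pole is a zero of $R$, and this zero is multiple because $R\le0$. If $c\ne0$ there, then only the sheet $x=c/a'$ carries nearby atoms, and on it $F_y$ has the sign of $-c$. This proves 1) and 2).

For 3), assume that the band lies to the right of the zero node $z$ of the $j$th pair, and put $u=y-z$. Test $\Lambda_j$ on $C=0$ and $A=u$, cut off near $z$. The atoms over the valley give nonnegative terms. At an atom over the band, $x$ minimizes $(x^2-a)^2+a'^2(x-c/a')^2$, where $|c/a'|<\sqrt a$. Hence $F_x\le0$, $xF_y\le0$ and $|F_y|\le a'\sqrt a$. Since $|F_x|\ge\sqrt a(\sqrt a-|x|)$, the term of this atom is
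$$
\mu_i\bigl(u|F_x|+|xF_y|\bigr)\ge\mathrm{const}\cdot\mu_i\,u\sqrt a\,|F_y| .
$$
The function $a$ increases on the band, and its $l$th derivative is bounded away from zero near $z$. So $a\ge\mathrm{const}\cdot u^l$. Thus the sums $\sum\mu_i|F_y|u^{l/2+1}$ are bounded, and $\Lambda(0,C)$ has no contribution from the node if $C$ vanishes there to order greater than $l/2+1$. $\Box$

\section{Existence of admissible variations}

{\sc Proof of Proposition \ref{key}.} Take $\rho$ from Lemma \ref{disk} with $d_0=N+2g$. Let $L_0$ be so small that $L(a)\le3L_0$ implies $\{|a|\le3L_0\}\subset\{|y|<\rho\}$. Take $M$ from Lemma \ref{small}. If the proposition fails, Section 5 gives a function $\omega\ne0$.

A pole outside $[-\rho,\rho]$ is joined to $1$ or $-1$ by a segment of a gap on which $a>0$. By Lemma \ref{gap} and (\ref{end}), it is simple and its residue has the sign of $y^m$. So Lemma \ref{disk} provides a disk $D$. For $\Theta=R\,\omega\,\omega'$ we get
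\begin{equation}\label{total}
\nu_D(\Theta)\le(2m+4)-(m+1)-(m+2)=1 .
\end{equation}

Let $\Omega\subset D$ be the union of those components of $\{|a|<L_*\}$ that contain bands. Let $r\le g$ be their number, and put $k_\Omega=\nu_\Omega(a)$. Each component is simply connected and symmetric under conjugation, so it meets $\R$ in an interval. There are no active points in $\Omega$, and $\nu_\Omega(a')=k_\Omega-r$ by the Riemann--Hurwitz formula. We estimate $k_\Omega$ in two ways.

\medskip
{\sc 1) The upper bound.} The function $\omega\omega'$ has a pole of order $2\pi_y+1$ at each pole of $\omega$. It changes sign between consecutive poles.

The set $(D\cap\R)\setminus\Omega$ consists of $r+1$ intervals lying in gaps. By item 2) of Lemma \ref{gap}, $\nu(\Theta)\ge-1$ on each of them. Since $\Theta$ has only real poles, $\nu_{D\setminus\Omega}(\Theta)\ge-r-1$.

In $\Omega$ we apply Lemmas \ref{jac}--\ref{band} to $\Theta/a'=\omega\cdot(R\omega'/a')$. The contributions to $\nu_\Omega(\Theta/a')$ are bounded below as follows.

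a) The non-real points give at least $0$.

b) The interior of a long band gives at least $-1$. Indeed, the poles of $\Theta/a'$ there are simple and lie at poles of $\omega$. Between consecutive poles of $\omega$ it has a zero, since $R/a'$ does not change sign.

c) Each of the at most $2g$ nodes gives at least $-5$. For $a>0$ this is $-3-2$. At a zero node $c^2\le aa'^2$ on one side, so $\nu_y(R)\ge3l-2$, and
$$
\nu_y(\Theta/a')\ge(3l-2)-(2\pi_y+1)-(l-1)\ge l-6 .
$$

d) Each of the at most $2g$ auxiliary points gives an additional term of at least $-1$.

e) Apart from d), each of the at most $g+r$ intervals $J$ in which $\Omega$ meets the gaps gives at least $-1-\frac12\nu_J(a)$. Here we use that the zeros of $a$ inside valleys are multiple.

Thus $\nu_\Omega(\Theta/a')\ge-14g-r-k_\Omega/2$. By (\ref{total}),
$$
1\ge(k_\Omega-r)-14g-r-k_\Omega/2-(r+1),
$$
and hence $k_\Omega\le34g+4$.

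\medskip
{\sc 2) The lower bound.} For each long band let $I$ be its interior together with its zero node, if it has one. On the interior, item 1) of Lemma \ref{band} gives $-\nu(\omega)\le\frac12\nu(R)$ and $\nu(c\,\omega)\ge-1$. At a zero node both $c^2$ and $R$ have order at least $3l-2\ge l$. Allowing $3$ for each node, we see that the bands contribute at most $\frac12\sum N_I+g+6g$ to $-\nu_D(\omega)$. By Lemma \ref{gap}, the gaps contribute at most $g+1+k/2$. Therefore
$$
m+1\le\tfrac12\sum N_I+8g+1+k/2 .
$$
By Lemma \ref{small}, $3k_\Omega\ge2m+2-k-16g\ge n-4-16g$.

\medskip
Together the two bounds give $n\le118g+16$, contrary to our assumption. $\Box$

\section{The topology of the adjacency}

Consider the manifold of marked pairs with a given code for which the inequalities defining $\mathcal U$ and those involving $M,\delta,3L_0$ are strict. Once the upper coefficients of $C/P$ are expressed through the others, the conditions (V1)--(V4) are convex and open. So a partition of unity gives an admissible variation depending smoothly on the marked pair. Let $\xi$ be the quotient in the division of $A$ by $a'$. Define a vector field by
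\begin{equation}\label{flow}
\dot a=A-\xi a',\qquad \dot c=C-(\xi c)',\qquad \dot z=\xi(z)\ \mbox{ for the marked points }z .
\end{equation}

\begin{lemma}\label{move}
The field $(\ref{flow})$ is tangent to this manifold. A trajectory starting with $L(a)<L_0$ exists for $t\le1/2$ as long as it stays inside $\mathcal U$. Along it $L(a)<2L_0$. The difference $c(t)-c(0)-ty^m$ tends to zero uniformly as $\kappa,L_0\to0$.
\end{lemma}

\pf We have $\deg\dot a\le k-2$. Also $\dot c$ is the polynomial part of $G(A,C)+(\dot ac/a')'$, so $\deg\dot c\le d$. Since $\dot a(w)=A(w)$ at the critical points of $a$, condition (V3) gives $L_*\le e^tL_0$.

In the coordinate carried by the flow of $\xi\,\partial/\partial y$, the marked points are at rest and the velocity is $(A,C)$. So the values of $a$ at the marked points are constant, and $c$ remains zero at the zero nodes. At the other nodes $a'$ and $c$ are multiplied by a common positive factor. Hence the field is tangent to the set of pairs with the given code.

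By (V1) the field is bounded. So at any finite time the trajectory has a limit, and its marked points are distinct. The change of coordinate alters $\log\Phi$ at a bounded rate. By (V4), $\varphi$ stays away from zero. Therefore the limit has no new critical points, and $a<0$ inside its valleys. Its critical points are nondegenerate, for otherwise $p_+$, $p_-$ or $a$ would have a multiple zero at a node, and $\inf\Phi=0$. So the trajectory continues.

Finally, let $\tilde y=(\pm a)^{1/k}$ be the branch asymptotic to $y$ at infinity. Put $J_i=\oint c\,\tilde y^{-i-1}$ for $0\le i\le d$. These linear functions of $c$ tend to its coefficients as $L(a)\to0$. Integration by parts gives
$$
\dot J_i=\oint\bigl(\dot c-(\dot ac/a')'\bigr)\tilde y^{-i-1}=\oint G(A,C)\,\tilde y^{-i-1}.
$$
The last statement now follows from (V2). $\Box$

\medskip
Let $\theta$ be a polynomial pair whose only critical point in the strip is the origin. Denote by $X(\theta)$ the intersection of $\M$ with a small ball around $\theta$ in a family that is versal at $\theta$. The family $\mathcal P$ is versal at every $\theta_t$, because the relation $xa'=c$ in the local algebra expresses $xy^i$, $i\ge k-1$, as a function of $y$.

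\begin{prop}\label{adj}
For small $t_0>0$ the inclusion $X(\theta_{t_0})\subset X(\theta_0)$ is a weak equivalence.
\end{prop}

\pf By (G2), it suffices to consider the set $S\subset\mathcal P$ of pairs with one code. These sets are semialgebraic. Let $U$ be a ball around $\theta_0$ in which they are conical. By local triviality of Whitney stratifications \cite{M}, for small $t_0$ they are locally trivial along the arc $\{\theta_t:0<t\le t_0\}$. Let $U'\subset U$ be a small ball around $\theta_{t_0}$. We show that every map of a disk and its boundary sphere to $(S\cap U,S\cap U')$ is homotopically trivial.

A compact family in $S$ with $a<M$ at the nodes becomes $(M,\delta)$-marked, for some $\delta$, if the auxiliary points are placed at a small constant distance from the ends of the bands. So we can apply Lemma \ref{move} to it. Choose $\kappa,L_0,M$ and a ball $U''$ around $\theta_0$ so that the trajectories from $U''$ stay in $U$ and reach $U'$ at all times close to $t_0$.

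Take a small $s>0$ with $\theta_s\in U''$, and a thin tube around the arc $s\le t\le t_0$. Move the sphere inside the tube to a very small neighbourhood of $\theta_s$. Using the conical structure, move the disk into $U''$ with its boundary fixed. Now apply the flow for time $t_0-s$. The disk arrives in $U'$.

It remains to keep the sphere inside the tube during the flow. A variation admissible for much smaller constants $\kappa',L_0',M'$ is admissible for $\kappa,L_0,M$, after increasing $K$. So we can choose the field to be admissible for the smaller constants wherever $L(a)\le2L_0'$ and $|a|\le M'/2$ at the marked points. If the sphere starts close enough to $\theta_s$, its trajectories stay in this region, and hence in the tube. The part of $S$ in the tube deforms into a small ball around $\theta_{t_0}$, so the original map is trivial. $\Box$

\section{Proof of Theorem \ref{main}}

{\sc 1) Normal forms.} Replacing $F(x,y)$ by $-F(-x,y)$ exchanges minima and maxima, so we can take the plus sign in (\ref{germ}). By the versality theorem for $A_2$, the germ is given by a pair $(a_0,c_0)$ of orders $k>2n/3$ and $n-1$. The monomials $y^i,xy^i$ with $i\le n-2$ form a basis of the local algebra of $x^3+y^n$. By the normal form theorem for semiquasihomogeneous functions \cite{AGV}, terms of weight greater than that of $xy^{n-2}$ can be removed. Hence for $k\ge n-1$ the germ is equivalent to $x^3+y^n$. Otherwise, by a change of $y$ and finite determinacy, we can take $a_0=\pm y^k$ and $c_0$ polynomial.

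A versal family is locally the product of a miniversal one and a smooth factor. So $X(\theta)$, with its covering by the critical points, is homotopy equivalent to $(A_1^{2g})_f$ with the covering $f$. A path of pairs with equivalent germs identifies the spaces $X(\theta)$ along it, compatibly with their inclusions in $\M$.

\medskip
{\sc 2) The germs $x^3+y^n$.} Let $n\ge118g+15$ and $X_n=X(0,y^{n-1})$. We prove that $X_n\to\M$ is a weak equivalence.

For $N=n+2j$ consider the pairs $(0,y^{n-1}h)$, where $h$ is a positive polynomial. They form a convex set and have equivalent germs. Taking $h$ close to $y^{2j}$, we get a map $\iota:X_n\to X_N$, well defined up to homotopy. A composition of such maps is again such a map. For $j=1$ it is a weak equivalence. This follows from Proposition \ref{adj} for the germ $(y^{n+2},y^{n+1})$, since multiplying $a_0=y^{n+2}$ by a factor from $[0,1]$ changes neither of the two germs involved. Hence all the maps $\iota$ are weak equivalences.

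Let $\mathcal L_N\subset\M$ consist of the polynomial pairs with $\deg c=N-1$ and $3\deg a<2N$ that satisfy (\ref{end}) for all $|y|\ge1$. The scalings
$$
(a,c)\mapsto\bigl(\tau^2a(sy),\ \tau^3s\,c(sy)\bigr),\qquad \tau>0,\ s\ge1,
$$
preserve $\mathcal L_N$ and deform any compact subset of it into $X_N$.

Take a map of a disk and its boundary sphere to $(\M,X_n)$. At $(0,y^{n-1}h)$, the perturbations with $\deg a\le n-2$ and $\deg c\le n-3$ form a versal family. So, after applying $\iota$ and increasing $n$, we can assume that the sphere lies in $\mathcal L_n\cap X_n$. By approximation, the disk consists of polynomial pairs of bounded degree. They satisfy (\ref{end}) for $1\le|y|\le\rho^2$, with some $\rho>1$.

Add $\varepsilon y^{N-1}$ to $c$, where $\varepsilon$ grows from $0$ to $\rho^{1-N}$. For large $N$ this term is $C^2$-small on $[-1,1]$. For $|y|\ge1$ it strengthens (\ref{end}), and its final value dominates all other terms for $|y|\ge\rho^2$. So the disk moves inside $\M$ into $\mathcal L_N$, and then by scaling into $X_N$.

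The sphere lies in $\mathcal L_N$ for every $\varepsilon\in(0,\rho^{1-N}]$, so on the sphere we can take $\varepsilon$ arbitrarily small. A scaling that makes the coefficient of $y^{N-1}$ equal to $1$ then takes it close to $(0,y^{n-1}+y^{N-1})$. Thus the motion of the sphere is the one that defines $\iota$. Since $\iota$ is a weak equivalence, the original map is homotopically trivial.

\medskip
{\sc 3) The general case.} Let $n\ge200g$. Then $k>2n/3>118g+15$. As long as $k\le n-2$, Proposition \ref{adj} lowers $n$ by $2$ and preserves $k$. After several steps we reach a germ equivalent to $x^3+y^{n'}$ with $n'\ge118g+15$. By part 2), the inclusion $X(a_0,c_0)\to\M$ is a weak equivalence.

All three statements of the theorem now follow from Proposition \ref{model}. The weak equivalences $X_{p,q}\simeq T(p,q)$ are homotopy equivalences, since both spaces have the homotopy type of CW complexes. $\Box$

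\begin{thebibliography}{99}

\bibitem{A} V.\,I.~Arnold, Spaces of functions with moderate singularities, {\it Funct. Anal. Appl.} {\bf 23} (1989), 169--177.

\bibitem{AGV} V.\,I.~Arnold, S.\,M.~Gusein-Zade, A.\,N.~Varchenko, {\it Singularities of Differentiable Maps}, Vol.~I, Birkh\"auser, 1985.

\bibitem{Ch} R.~Charney, An introduction to right-angled Artin groups, {\it Geom. Dedicata} {\bf 125} (2007), 141--158.

\bibitem{KSW} G.~Katz, B.~Shapiro, V.~Welker, Spaces of polynomials with constrained real divisors, II. (Co)homology \& stabilization, arXiv:2112.15205.

\bibitem{M} J.~Mather, Notes on topological stability, {\it Bull. Amer. Math. Soc.} {\bf 49} (2012), 475--506.

\bibitem{S15} V.\,D.~Sedykh, On the topology of stable Lagrangian mappings with singularities of types $A$ and $D$, {\it Izv. Math.} {\bf 79} (2015), 581--622.

\bibitem{S} V.\,D.~Sedykh, On the complement to a real caustic germ of type $E_6$, arXiv:2310.15748.

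\bibitem{Vb} V.\,A.~Vassiliev, {\it Complements of Discriminants of Smooth Maps: Topology and Applications}, Amer. Math. Soc., 1994.

\bibitem{V} V.\,A.~Vassiliev, Complements of caustics of real function singularities, {\it J. Singul.} {\bf 27} (2024), 47--67.

\bibitem{VJ} V.\,A.~Vassiliev, Complements of caustics of the real $J_{10}$ singularities, arXiv:2510.03883.

\end{thebibliography}

\end{document}
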